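\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newenvironment{proof}{\noindent\scshape Proof\normalfont.}{\hfill$\Box$\medskip}

\newcommand{\expo}{\mathrm{e}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Classification of the Dirac Bound States \\ in the Extreme Kerr-Newman Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the extreme Kerr-Newman black holes which bind a Dirac particle of mass $m$ and charge $e$. Fix the ratios
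$a/M\neq 0$ and $Q/M$. Then bound states with azimuthal quantum number $k$ occur for some $M$ if and only if
$\sign(ka)\,eQ/M<m$, and each triple $(k,j,n)$ of azimuthal, angular and radial quantum numbers belongs to at most one
mass $M$. The values of $n$ which occur form an initial segment, and an explicit algebraic inequality decides whether
this segment is infinite. We also obtain a uniform asymptotic formula for the masses, the optimal range of the
energies, and the generic multiplicity. This extends and sharpens Schmid's existence theorem for the extreme Kerr
geometry. It confirms his expectation for small charge, whereas the expected absence of bound states for small angular
momentum turns out to hold only for fixed $k$.
\end{abstract}

\section{Introduction}

An extreme Kerr-Newman black hole with Kerr parameter $a$ and charge $Q$ has mass $M=\sqrt{a^2+Q^2}$ and angular
momentum $J=aM$. Its exterior region $r>M$ carries the line element
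\begin{equation*}
\frac{\Delta}{U}\left(\d t-a\sin^2\theta\,\d\phi\right)^2-U\left(\frac{\d r^2}{\Delta}+\d\theta^2\right)
-\frac{\sin^2\theta}{U}\left(a\,\d t-(r^2+a^2)\,\d\phi\right)^2,
\end{equation*}
where $\Delta:=(r-M)^2$ and $U:=r^2+a^2\cos^2\theta$. We call the pair $(a/M,Q/M)$ the \emph{shape} of the black hole.
Let us group the components of a spinor $\Psi$ into $X_1:=(\Psi_2,\Psi_3)^{T}$ and $X_2:=(\Psi_4,\Psi_1)^{T}$. Then the
Dirac equation for a particle of mass $m>0$ and charge $e$ reads (see \cite{FKSY}, \cite{Schmid})
\begin{equation} \label{Dirac}
\sqrt{\Delta}\,\D_+X_1=(\mathcal{A}-imr)X_2,\qquad \sqrt{\Delta}\,\D_-X_2=(\mathcal{A}+imr)X_1
\end{equation}
with
\begin{gather*}
\D_\pm:=\partial_r\mp\frac{1}{\Delta}\left[(r^2+a^2)\partial_t+a\,\partial_\phi-ieQr\right],\qquad
\mathcal{A}:=\begin{pmatrix}-am\cos\theta&\L_-\\-\L_+&am\cos\theta\end{pmatrix},\\
\L_\pm:=\partial_\theta+\frac{\cot\theta}{2}\mp i\left[a\sin\theta\,\partial_t+\frac{1}{\sin\theta}\,\partial_\phi\right].
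\end{gather*}
By a \emph{bound state} of energy $\omega\in\R$ we mean a nontrivial solution
$\Psi=\expo^{-i\omega t}\Psi_0(r,\theta,\phi)$ which is antiperiodic in $\phi$ and satisfies
\begin{equation*}
\int_M^\infty\int_0^\pi\int_0^{2\pi}|\Psi_0|^2\sin\theta\,\frac{r^2+a^2}{\Delta}\,\d\phi\,\d\theta\,\d r<\infty.
\end{equation*}
The linear span of the bound states of all energies is denoted by $\B$. There are no bound states outside a non-extreme
black hole \cite{FKSY}, and there are none if $a=0$ (see \cite{FSY}). We therefore assume $a\neq0$ throughout.

Following \cite{Ch} and \cite{Page}, one separates \eqref{Dirac} by setting
\begin{equation} \label{Ansatz}
X_1=\expo^{-i\omega t-ik\phi}f_1(r)\,g(\theta),\qquad X_2=\expo^{-i\omega t-ik\phi}f_2(r)\,g(\theta),
\end{equation}
where $k\in\Z+\frac12$ and $g$ is an eigenfunction, with eigenvalue $\lambda$, of the ordinary differential operator
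induced by $\mathcal{A}$. Schmid \cite[Theorem 1]{Schmid} proved that the resulting system for $(f_1,f_2)$ has a
nontrivial normalizable solution, unique up to a factor, if and only if
\begin{gather}
\omega=-\frac{ka+eQM}{a^2+M^2},\quad \omega^2<m^2,\quad
\kappa^2:=\lambda^2+M^2m^2-(2M\omega+eQ)^2>\frac14, \label{S1}\\
n:=\frac{\omega(2M\omega+eQ)-Mm^2}{\sqrt{m^2-\omega^2}}-\kappa\in\{0,1,2,\ldots\}, \label{S2}\\
\lambda=-\frac{m(M\omega+eQ)}{\sqrt{m^2-\omega^2}}\quad\mbox{in the case }n=0, \label{S3}
\end{gather}
where $\kappa>0$. The difficulty with these conditions is that $\lambda$ is a non-explicit function of $am$ and
$a\omega$. For $Q=0$, Schmid solved them with the intermediate value theorem, taking one sufficiently large angular
eigenvalue. This gives, for each $k$, a sequence of Kerr black holes with a bound state \cite[Theorem 2]{Schmid}. He
remarked that given quantum numbers belong to at most finitely many of these black holes. He also expected that bound
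states exist if $Q$ is small compared to $J$, and that they do not exist if $J$ is small compared to $Q$
\cite[Remarks 1--3]{Schmid}.

Winklmeier and Yamada \cite[Theorem VI.1]{WY} fixed the Kerr-Newman black hole and varied the particle instead. They
excluded bound states if $\omega(M\omega+eQ)\leq0$, and in the remaining case they obtained a sequence of masses $m$ with
bound states. Related mass spectra for scalar fields were derived by Hod \cite{Hod}. On the other hand, it is asserted in
\cite{BN} that \eqref{S1}--\eqref{S3} have no solution for $Q=0$, and this objection is still quoted in \cite{Guo}. The
argument in \cite{BN} shows that the radial operator has vanishing deficiency indices. However, this excludes square
integrable solutions only for non-real $\omega$.

In this paper we describe all solutions of \eqref{S1}--\eqref{S3}. We number the angular eigenvalues by
$j\in\Z\setminus\{0\}$, fix the particle and the shape, and put
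\begin{equation} \label{Par}
\ell:=|k|,\qquad s:=\frac{|a|}{M}\in(0,1],\qquad \veps:=\sign(ka)\,\frac{eQ}{mM}.
\end{equation}
Our main result is Theorem \ref{Main}. It states that there is no bound state with azimuthal quantum number $k$ if
$\veps\geq1$. If $\veps<1$, then each pair $(j,n)$ belongs to \emph{at most one} mass $M$. For given $j$, the values of
$n$ which occur are consecutive and start at $0$ if $j>0$ and at $1$ if $j<0$. There are infinitely many of them if and
only if
\begin{equation} \label{Z0}
Z_j^0:=\left(\frac12+\sign(j)\sqrt{p_j^2-\ell^2+d_0^2}\right)^2-d_0\left(2\eta_0+s^2d_0\right)
\end{equation}
is at least $\frac14$, where
\begin{equation} \label{Eta0}
p_j:=\begin{cases}\ell+j-1,&j>0,\\ \ell+|j|,&j<0,\end{cases}\qquad
\eta_0=\frac{\ell s^2}{1+s^2-\veps},\qquad d_0=\ell-\eta_0.
\end{equation}
This inequality holds for all but finitely many $j$. Theorem \ref{Main} gives the corresponding classification in the
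setting of \cite{WY} as well.

Section 2 contains the facts about the angular eigenvalues which we need. In Section 3 we prove the central
monotonicity lemma. The exponent $\kappa$ need not be monotone in $M$, but $\kappa^2$ can cross the critical value
$\frac14$ only upwards, and the expression in \eqref{S2} decreases strictly wherever it can produce a bound state. In
Section 4 we deduce the classification, settle both expectations of \cite{Schmid}, and determine the asymptotic
distribution of the masses. We also show that the energies satisfy
\begin{equation*}
\max\left\{\frac{|Q|}{M},\,\frac{\veps+\sqrt{\veps^2+8}}{4}\right\}<\frac{|\omega|}{m}<1
\end{equation*}
and fill this interval densely. Section 5 deals with the dimension of $\B$, and in Section 6 we specialize the results
to $Q=0$.

\section{The Angular Eigenvalues}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $\ell\in\{\frac12,\frac32,\ldots\}$ and real $L$, $\eta$ we
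consider
\begin{equation*}
A(L,\eta):=i\sigma_2\,\partial_\theta+W(\theta)\,\sigma_1-L\cos\theta\,\sigma_3,\qquad
W(\theta):=\frac{\ell}{\sin\theta}-\eta\sin\theta,
\end{equation*}
in $L^2((0,\pi),\d\theta)^2$, and we write $d:=\ell-\eta$. The following facts are taken from
\cite[Section II]{BSW}. The operator is essentially self-adjoint on $C_0^\infty(0,\pi)^2$, and its closure has compact
resolvent. Its eigenvalues $\lambda_j(L,\eta)$, $j\in\Z\setminus\{0\}$, are simple, increasing in $j$, and real analytic
on $\R^2$, with $\lambda_j(0,0)=\sign(j)(\ell-\frac12+|j|)$. The eigenfunctions are $O(\sin^\ell\theta)$.

The ingredients of the next lemma are known. The identities \eqref{Der} underlie the partial differential equation in
\cite[Theorem 1]{BSW}, bounds of the type (b) are discussed in \cite{Wink}, and for (c) see \cite{BSW} and \cite{DG}. We
include a proof because the signs will matter.

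\begin{lemma} \label{Angular}
Let $0\leq\eta<\ell$ and $L\geq\eta$.
\begin{itemize}
\item[\upshape(a)] For every $b\leq1$ we have
$(\partial_L+b\,\partial_\eta)\lambda_j^2\geq-2bd-\max\{1,|b|\}$. Moreover, the gradient of $\lambda_j^2$ is bounded on
bounded sets, uniformly in $j$.
\item[\upshape(b)] $\sign(j)\,\lambda_j>d$.
\item[\upshape(c)] $\lambda_j(\eta,\eta)=\frac12+\sign(j)\sqrt{p_j^2-\ell^2+d^2}$. For $L=\eta>0$ this implies
\begin{equation*}
d+\tfrac12=\lambda_1<|\lambda_{-1}|<\lambda_2<|\lambda_{-2}|<\ldots
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
Put $P_1:=\sin\theta\,\sigma_1$ and $P_3:=\cos\theta\,\sigma_3$. A direct computation gives
\begin{equation*}
AP_3+P_3A=P_1-2L\cos^2\theta,\qquad AP_1+P_1A=P_3+2d+2\eta\cos^2\theta.
\end{equation*}
The right hand sides are bounded, so these identities extend from $C_0^\infty(0,\pi)^2$ to the domain of $A$. Let $u$ be
a real normalized eigenfunction for $\lambda_j$, and write $\langle T\rangle:=(Tu,u)$. First order perturbation theory
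yields $\partial_L\lambda_j=-\langle P_3\rangle$ and $\partial_\eta\lambda_j=-\langle P_1\rangle$. Hence
\begin{equation} \label{Der}
\partial_L\lambda_j^2=2L\langle\cos^2\theta\rangle-\langle P_1\rangle,\qquad
\partial_\eta\lambda_j^2=-2d-2\eta\langle\cos^2\theta\rangle-\langle P_3\rangle.
\end{equation}
Since $L-b\eta\geq0$ and $\|P_1+bP_3\|\leq\max\{1,|b|\}$, we obtain (a).

Taking the pointwise scalar product of $Au=\lambda_ju$ with $\sigma_1u$, we find
\begin{equation*}
2\lambda_ju_1u_2=\tfrac12\left(u_2^2-u_1^2\right)'+W|u|^2.
\end{equation*}
As $W>d$ for $\theta\neq\frac\pi2$, integration gives $|\lambda_j|>d>0$. By continuity $\lambda_j$ has the same sign as
$\lambda_j(0,0)$, which proves (b).

Finally, let $\lambda(\eta):=\lambda_j(\eta,\eta)$. Adding the equations \eqref{Der} we get
$(\lambda^2)'=\lambda'-2d$. Thus $(\lambda-\frac12)^2-d^2$ is constant, and its value at $\eta=0$ is
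$p_j^2-\ell^2\geq0$. In particular $\lambda-\frac12$ does not change sign, and the formula in (c) follows. The ordering
holds because $p\mapsto\sqrt{p^2-\ell^2+d^2}$ has derivative greater than $1$ if $d<\ell$.
\end{proof}

\begin{lemma} \label{Quasi}
For each $c>0$ there is a constant $C$ with the following property. If $\ell\geq1$, $0\leq\eta<\ell$,
$0\leq L\leq c\ell$ and $\Lambda\geq d$, then $|\lambda_j-\Lambda|\leq C\sqrt{\ell}$ for some $j$.
\end{lemma}

\begin{proof}
Let $p:=\sqrt{\Lambda^2-d^2}$, and let $v$ be an eigenvector of $d\sigma_1-p\sigma_2$ for the eigenvalue $\Lambda$. Fix
$0\neq\chi\in C_0^\infty(-1,1)$ and put $u(\theta):=\chi(\sqrt{\ell}(\theta-\frac\pi2))\,\expo^{ip\theta}v$. On the
support of $u$ we have $W-d=O(1)$ and $L\cos\theta=O(\sqrt\ell)$, and differentiating the cut-off produces a factor
$\sqrt\ell$. Therefore $\|(A-\Lambda)u\|\leq C\sqrt\ell\,\|u\|$, and the spectral theorem gives the claim.
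\end{proof}

\section{The Quantization Condition}

We fix $k$, let $\omega$ be given by \eqref{S1}, and introduce the dimensionless quantities
\begin{gather*}
x:=Mm,\qquad w:=-\sign(ka)\,M\omega,\qquad y:=\sqrt{x^2-w^2},\\
L:=sx,\qquad \eta:=sw,\qquad d:=\ell-\eta,\qquad \mu:=w+sd.
\end{gather*}
The formula for $\omega$ then becomes
\begin{equation} \label{Line}
(1+s^2)w=\ell s+\veps x,\qquad\mbox{or equivalently}\qquad w-sd=\veps x.
\end{equation}
We call the parameters \emph{admissible} if $0<w<x$ and $y^2<\eta d$. In this case $0<\eta<\ell$ and $L>\eta$, and we
define
\begin{equation*}
G:=\frac{w\mu-x^2}{y}=\frac{\eta d}{y}-y>0,\qquad Z_j:=\lambda_j(L,\eta)^2+x^2-\mu^2.
\end{equation*}
Where $Z_j\geq0$, we put $\kappa_j:=\sqrt{Z_j}$ and $F_j:=G-\kappa_j$. The identity
$(w\mu-x^2)^2-x^2(\mu-w)^2=y^2(x^2-\mu^2)$ shows that
\begin{equation} \label{GZ}
G^2-Z_j=\left(\frac{Ld}{y}\right)^2-\lambda_j^2.
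\end{equation}
A pair of integers $(j,n)$ is called \emph{allowed} if $j>0$, $n\geq0$, or if $j<0$, $n\geq1$.

\begin{lemma} \label{Reduction}
The space $\B$ is finite-dimensional and has a basis of solutions of the form \eqref{Ansatz}. This basis has exactly one
element for each triple $(k,j,n)$ such that the parameters are admissible, $(j,n)$ is allowed, and
\begin{equation} \label{Quant}
Z_j>\tfrac14,\qquad F_j=n.
\end{equation}
\end{lemma}

\begin{proof}
On functions proportional to $\expo^{-i\omega t-ik\phi}$, and after multiplication by $\sqrt{\sin\theta}$, the operator
$\mathcal{A}$ acts as
\begin{equation*}
i\sigma_2\,\partial_\theta+\left(\frac{k}{\sin\theta}+a\omega\sin\theta\right)\sigma_1-am\cos\theta\,\sigma_3.
\end{equation*}
We expand a bound state in a Fourier series in $\phi$, and then expand $X_1$ and $X_2$ in the eigenfunctions of this
operator. Since $C_0^\infty(0,\pi)^2$ is a core, we may test \eqref{Dirac} against these eigenfunctions. Hence each term
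of the expansion is a normalizable solution of the form \eqref{Ansatz} (compare the proof of \cite[Theorem IV.5]{WY}).
It remains to rewrite \eqref{S1}--\eqref{S3}.

The operator above equals $i\sigma_2\partial_\theta+\sign(k)W\sigma_1-\sign(a)L\cos\theta\,\sigma_3$. Conjugation with a
Pauli matrix reverses the signs of two of the three terms, so it is unitarily equivalent to $\sign(ka)A(L,\eta)$. We
define the quantum number $j$ by $\lambda=\sign(ka)\lambda_j$. From \eqref{Line} we get
\begin{equation*}
-\sign(ka)(M\omega+eQ)=sd,\qquad -\sign(ka)(2M\omega+eQ)=\mu.
\end{equation*}
Thus $\kappa^2=Z_j$, and the fraction in \eqref{S2} is $\eta d/y-y$. It has to be positive. Then $\eta d>0$, and
$\eta+d=\ell$ forces $\eta,d>0$, so the parameters are admissible. Now \eqref{S1} and \eqref{S2} reduce to
\eqref{Quant}, and \eqref{S3} reads $\lambda_j=Ld/y$. If $F_j=0$, then $|\lambda_j|=Ld/y$ by \eqref{GZ}. By Lemma
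\ref{Angular}(b), condition \eqref{S3} is therefore equivalent to $j>0$.

Finally, $|\omega|<m$ leaves only finitely many $k$, and for each of them $\kappa_j\leq G$ leaves only finitely many $j$.
\end{proof}

\begin{lemma} \label{Lower}
Let the parameters be admissible, and put $h:=1+(1-s^2)d-2\eta$.
\begin{itemize}
\item[\upshape(a)] If $Z_j\leq\frac14$, then $\eta\geq\frac12$, $\ell\geq\frac32$ and $h\leq0$.
\item[\upshape(b)] If $Z_j\geq0$, then $h\leq1+\kappa_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{Angular}(a) with $b=0$ and Lemma \ref{Angular}(c) give $\lambda_j^2\geq(d+\frac12)^2-(L-\eta)$. Moreover,
$x^2-\mu^2=y^2-2\eta d-s^2d^2$ and $y^2\geq L^2-\eta^2$. It follows that
\begin{equation} \label{Low}
Z_j\geq\tfrac14+dh+\left(L-\tfrac12\right)^2-\left(\eta-\tfrac12\right)^2.
\end{equation}
If $\eta<\frac12$, then $d\geq\frac12-\eta$ and $h\geq1-2\eta$, so that $Z_j\geq\frac14+(\frac12-\eta)^2>\frac14$. If
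$\eta\geq\frac12$, then $Z_j\geq\frac14+dh$, and the half-integer $\ell>\eta$ is at least $\frac32$. This proves (a).

In both cases \eqref{Low} implies $Z_j\geq dh$. If $h>1+\kappa_j$, we would get $d\geq h-1>\kappa_j$ and hence
$dh>Z_j$, a contradiction.
\end{proof}

We now let $x$ vary in one of the following two ways.

\medskip\noindent
\emph{Family I: the particle and the shape are fixed, and $M=x/m$.} Here $s$ and $\veps$ are constant, and by
\eqref{Line}
\begin{equation*}
E:=\frac{w}{x}=b+\frac{\ell s}{(1+s^2)x},\qquad b:=\frac{\veps}{1+s^2}.
\end{equation*}
Since $\eta d-y^2=x^2(2E^2-\veps E-1)$, the parameters are admissible exactly if
\begin{equation*}
E_+<E<1,\qquad E_+:=\frac{\veps+\sqrt{\veps^2+8}}{4}.
\end{equation*}
For $\veps\geq1$ we have $E_+\geq1$, and this never happens. For $\veps<1$ we have
$b\leq\max\{0,\veps\}<E_+<1$, and the admissible $x$ form the interval $I=(x_0,x_1)$ with
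\begin{equation} \label{Ends}
x_0=\frac{\ell s}{1+s^2-\veps},\qquad x_1=\frac{\ell s}{(1+s^2)E_+-\veps}.
\end{equation}

\noindent
\emph{Family II: the black hole and $e$ are fixed, and $m=x/M$.} Here $w$, $\eta$ and $d$ are constant, and we put
$b:=0$. Admissible $x$ exist exactly if $\eta d=M\omega(M\omega+eQ)>0$. They form the interval $I=(x_0,x_1)$ with
$x_0=w$ and $x_1=\sqrt{w^2+\eta d}$.

\medskip
In both families $w=x_0+b(x-x_0)$ with $b<1$. We denote the values of $\eta$, $d$, $h$, $Z_j$, $\kappa_j$ at $x=x_0$ by
$\eta_0$, $d_0$, $h_0$, $Z_j^0$, $\kappa_j^0$. Note that $\eta_0,d_0>0$, and that in family I these numbers are given by
\eqref{Eta0}. At $x=x_0$ we have $L=\eta$, so Lemma \ref{Angular}(c) shows that $Z_j^0$ is the number \eqref{Z0}.
Moreover, $G\to\infty$ as $x\to x_0$ and $G\to0$ as $x\to x_1$. From now on a prime denotes the derivative with respect
to $x$ along the family.

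\begin{lemma} \label{Mono}
In both families the following statements hold on $I$.
\begin{itemize}
\item[\upshape(a)] $G'<0$.
\item[\upshape(b)] $Z_j'>0$ at every point where $Z_j\leq\frac14$.
\item[\upshape(c)] $F_j'\leq-\frac{s}{3}$ at every point where $Z_j\geq\frac14$ and $G\geq\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $L'=s$, $\eta'=sb$, $\mu'=b(1-s^2)$ and $yy'=x-bw>0$. Using $\eta d>y^2$ and Lemma \ref{Angular}(a), we obtain
\begin{align}
-yG'&=\left(1+\frac{\eta d}{y^2}\right)(x-bw)-sb(d-\eta)\geq2(x-bw)-sb(d-\eta), \label{dG}\\
Z_j'&\geq2x-2b\left[sd+(1-s^2)\mu\right]-s\max\{1,|b|\}. \label{dZ}
\end{align}

We first assume $b\leq0$. If $b<0$, then we are in family I with $\veps<0$, and \eqref{Line} gives $sd>w$, hence
$d>\eta$. Thus $|b|(d-\eta)\geq0$ in any case, and
\begin{equation*}
-G'\geq2+\frac{2|b|w}{y},\qquad Z_j'\geq(2x-s)+s|b|(2d-1).
\end{equation*}
The first inequality proves (a). If $Z_j\leq\frac14$, then $x>\eta\geq\frac12$ by Lemma \ref{Lower}(a). So $2x-s>0$ and
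$|b|(2d-1)\geq|b|(2\eta-1)\geq0$, which proves (b). Now let $G\geq\frac12$ and $\kappa_j\geq\frac12$. If $d<\frac12$,
then $y<2\eta d<w$. Consequently $-Z_j'\leq1+|b|w/y$ for all values of $d$. The same bound holds for
$-\kappa_j'=-Z_j'/(2\kappa_j)$, and we conclude that $F_j'\leq-1$.

Next we assume $b>0$. Then we are in family I with $0<\veps<1$, and $(1+s^2)bx=w-sd$. From \eqref{dG} we get
\begin{align*}
-(1+s^2)\,xy\,G'&\geq2(1+s^2)x^2-(w-sd)(2w+sd)\\
&=2s^2x^2+2y^2+\eta d+s^2d^2\geq2s^2x^2+3y^2\geq2\sqrt6\,sxy.
\end{align*}
Hence $G'\leq-\sqrt6\,s$, and (a) follows. In \eqref{dZ} we insert
\begin{gather*}
(1-s^2)\mu=(1+s^2)w+s(h-1),\\
x-\veps w\geq(1-\veps)x=x-w+sd\geq s(x-w+d).
\end{gather*}
This yields
\begin{equation} \label{dZ2}
Z_j'\geq s(B-2bh),\qquad B:=2(x-w)+2d(1-b)+2b-1.
\end{equation}
Suppose that $Z_j\leq\frac14$. Then $h\leq0$ and $\ell\geq\frac32$ by Lemma \ref{Lower}(a), so for (b) it suffices to
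show $B>0$. This is clear if $b\geq\frac12$, and for $d\geq\frac12$ we have $B\geq b>0$. If $b<\frac12$ and $d<\frac12$,
then $x>\eta>1$, and therefore
\begin{equation*}
1-2b\leq1-\veps<(1-\veps)x\leq x-w+d.
\end{equation*}
Since $2d(1-b)>d$, we again obtain $B>0$.

Finally, let $\kappa_j\geq\frac12$. From \eqref{dZ2}, $B\geq2b-1$ and Lemma \ref{Lower}(b) we get
$Z_j'\geq-s(1+2b\kappa_j)$. Thus $-\kappa_j'\leq2s$, and $F_j'\leq-(\sqrt6-2)s\leq-\frac s3$.
\end{proof}

\section{The Kerr-Newman Case}

\begin{theorem} \label{Main}
Fix a half-integer $k$ and one of the families I, II. If $\veps\geq1$ in family I, or if $\omega(M\omega+eQ)\leq0$ in
family II, then no member of the family has a bound state with azimuthal quantum number $k$. Otherwise there are numbers
$\nu_j\in[-\frac12,\infty]$, $j\in\Z\setminus\{0\}$, with the following properties.
\begin{itemize}
\item[\upshape(a)] Some member of the family has a bound state with quantum numbers $(k,j,n)$ if and only if $(j,n)$ is
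allowed and $n<\nu_j$. This member is unique, and we denote its value of $Mm$ by $x_{j,n}$.
\item[\upshape(b)] We have $\nu_j=\infty$ if and only if $Z_j^0\geq\frac14$, and this is the case for all but finitely
many $j$. In general, $n<\nu_j$ holds if and only if $Z_j>\frac14$ at the unique point of $I$ where $G=n+\frac12$.
\item[\upshape(c)] All allowed pairs occur if and only if $h_0\geq0$. In family I this means
\begin{equation*}
|k|\left(2s^2-(1-s^2)(1-\veps)\right)\leq1+s^2-\veps.
\end{equation*}
\item[\upshape(d)] The numbers $x_{j,n}\in I$ decrease strictly in $n$ and, for each sign of $j$, in $|j|$. They depend
analytically on the parameters of the family. If $\nu_j=\infty$, then $x_{j,n}\to x_0$ as $n\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
In the excluded cases there are no admissible parameters, and Lemma \ref{Reduction} applies. Otherwise we have to solve
\eqref{Quant} on $I$.

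Suppose that $Z_j(x)\leq\frac14$ for some $x\in I$. By Lemma \ref{Mono}(b), $Z_j<\frac14$ immediately to the left of
$x$. Let $(\tilde x,x)\subset I$ be the largest interval on which this holds. There $Z_j$ increases strictly, so
$Z_j(\tilde x)<\frac14$, and maximality forces $\tilde x=x_0$. This shows that
\begin{equation*}
\left\{x\in I: Z_j(x)>\tfrac14\right\}=(\xi_j,x_1)
\end{equation*}
for some $\xi_j\in[x_0,x_1]$, and that $\xi_j>x_0$ implies $Z_j^0<\frac14$. The converse implication holds by
continuity. We define $\nu_j:=G(\xi_j)-\frac12$, where $G(x_0):=\infty$ and $G(x_1):=0$. Since $G$ decreases strictly
and $Z_j^0\to\infty$ as $|j|\to\infty$, we obtain (b).

On $(\xi_j,x_1)$ the function $F_j$ is negative where $G\leq\frac12$. So there is nothing more to prove in (a) if
$\nu_j\leq0$. If $\nu_j>0$, then the part of $(\xi_j,x_1)$ where $G\geq\frac12$ is an interval with left endpoint
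$\xi_j$. By Lemma \ref{Mono}(c), $F_j$ decreases strictly on this interval, and it ends with a negative value. Its limit
at $\xi_j$ is $\nu_j$, because either $\xi_j=x_0$ or $Z_j(\xi_j)=\frac14$. Hence $F_j=n\geq0$ has exactly one solution
if $n<\nu_j$, and none otherwise. This proves (a).

By Lemma \ref{Angular}(c), the smallest of the numbers $Z_j^0$ is $Z_1^0=\frac14+d_0h_0$. Together with \eqref{Eta0}
this gives (c). The monotonicity statements in (d) hold because $F_j$ decreases in $x$, while $Z_j$ increases strictly
in $|j|$ for each sign of $j$. Analyticity follows from Lemma \ref{Mono}(c) and the implicit function theorem, and the
last claim follows from $G(x_{j,n})>n$.
\end{proof}

In particular, the existence result expected in \cite[Remark 2]{Schmid} is true. For every shape with $|eQ|<mM$ it holds
for all $k$, and for every other shape with $a\neq0$ it holds exactly for those $k$ with $ka\,eQ<0$. So every rotating
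shape admits bound states, however small $|a/Q|$ is. The expectation in \cite[Remark 1]{Schmid} fails even if $Q$ is kept
fixed, unless $k$ is fixed as well.

\begin{corollary} \label{Slow}
Fix the particle and the charge $Q\neq0$.
\begin{itemize}
\item[\upshape(a)] There are arbitrarily small $a>0$ for which $\B\neq\{0\}$.
\item[\upshape(b)] For each $k$ there is a number $a_k>0$ such that no bound state with azimuthal quantum number $k$
exists if $0<|a|<a_k$.
\end{itemize}
\end{corollary}

\begin{proof}
The black holes with charge $Q$ satisfy $x=X(s):=m|Q|/\sqrt{1-s^2}$, and $a\to0$ corresponds to $s\to0$. For fixed signs
of $a$ and $k$ we have $\veps=\veps_0\sqrt{1-s^2}$ with $\veps_0=\pm e/m$. We use family I for each $s\in(0,1)$.

For (a), take $a>0$ and choose the sign of $k$ so that $\veps_0\leq0$. Let $s_1\in(0,1)$. By \eqref{Ends} we can first
choose $\ell$ with $x_0(s_1)>X(s_1)$, and then $s_2\in(0,s_1)$ with $x_0(s_2)<X(s_2)$. For large $j$ we have
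$Z_j^0>\frac14$ on $[s_2,s_1]$, so every $x_{j,n}$ is a continuous function on this interval. For large $n$ it satisfies
$x_{j,n}(s_2)<X(s_2)$, while $x_{j,n}(s_1)>x_0(s_1)>X(s_1)$. Hence $x_{j,n}(s)=X(s)$ for some $s<s_1$.

For (b), recall that a bound state requires $\veps<1$ and $x_0<X(s)<x_1$, and let $s\to0$. If $\veps_0>1$, then
eventually $\veps>1$. If $\veps_0<1$, then $x_1\to0$. If $\veps_0=1$, then $1+s^2-\veps\leq2s^2$, so $x_0\to\infty$.
Since $X(s)\to m|Q|>0$, the requirement fails in all three cases.
\end{proof}

\begin{theorem} \label{Asymptotics}
Consider one of the families with $I\neq\emptyset$, and put
\begin{equation*}
\Gamma:=\frac{\eta_0^2d_0^2}{2(1-b)x_0},\qquad N:=n+\sqrt{Z_j^0}.
\end{equation*}
Then, uniformly for all allowed pairs $(j,n)$ with $Z_j^0\geq\frac14$,
\begin{equation*}
x_{j,n}=x_0+\frac{\Gamma}{N^2}+O\left(N^{-4}\right).
\end{equation*}
The total number of pairs with $x_{j,n}>x_0+\delta$ is $\Gamma/\delta+O(\delta^{-1/2})$ as $\delta\to0$. In particular,
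$x_0$ is the only accumulation point of the numbers $x_{j,n}$.
\end{theorem}

\begin{proof}
Let $z:=x-x_0$. We have $y^2=(1-b)(x+w)z$, and by Lemma \ref{Angular}(a) the derivatives $Z_j'$ are bounded on $I$
uniformly in $j$. Therefore, uniformly on $I$ and for all $j$ with $Z_j^0\geq\frac14$,
\begin{equation} \label{Est}
zG^2=\Gamma+O(z),\qquad \kappa_j=\kappa_j^0+O\left(\frac{z}{|j|}\right),\qquad \kappa_j=|j|+O(1).
\end{equation}
At $x=x_{j,n}$ we get $G=n+\kappa_j=N+O(z)$. Since $G>\frac12$, this implies $N=O(G)$ and $z=O(N^{-2})$. Thus
$zN^2=zG^2+O(z^2N)=\Gamma+O(N^{-2})$, which is the first claim.

The indices $j$ with $Z_j^0<\frac14$ contribute only finitely many pairs. For the other indices, $x_{j,n}>x_0+\delta$ is
equivalent to $n+\kappa_j<G$ at the point $x_0+\delta$. By \eqref{Est}, the number of such pairs is
$G^2+O(G)=\Gamma/\delta+O(\delta^{-1/2})$.
\end{proof}

For a fixed particle and shape, it follows that the values of $Mm$ with $\B\neq\{0\}$ accumulate exactly at the points
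$x_0$ in \eqref{Ends}, where $k$ runs through all half-integers with $\veps<1$. The smallest of these points gives the
necessary condition
\begin{equation*}
Mm>\frac{s}{2(1+s^2+|\veps|)},
\end{equation*}
which is thus optimal for every shape. We now turn to the energies.

\begin{theorem} \label{Energy}
Fix the particle, the shape and the sign of $k$, and assume $\veps<1$. As $|k|$ and $M$ vary, the values $|\omega|/m$ of
the bound states form a dense subset of the interval
\begin{equation*}
(E_*,1),\qquad E_*:=\max\left\{\frac{|Q|}{M},\,\frac{\veps+\sqrt{\veps^2+8}}{4}\right\}.
\end{equation*}
More precisely, for each $E\in(E_*,1)$ and all large $|k|$ there is a bound state with $|\omega|/m=E+O(1/|k|)$.
\end{theorem}

\begin{proof}
For a bound state we have $|\omega|/m=w/x\in(E_+,1)$. Moreover $G^2\geq Z_j$, so \eqref{GZ} and Lemma \ref{Angular}(b)
give $Ld/y\geq|\lambda_j|>d$. Hence $y<sx$, which means $w^2/x^2>1-s^2=Q^2/M^2$.

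Conversely, fix $E\in(E_*,1)$, and let $x_E\in I$ be the point of family I where $w/x=E$. At this point each of
$x,y,L,\eta,d,G$ is a fixed positive multiple of $\ell$, and $Ld/y>d$. So we can choose a fixed positive multiple
$\Lambda$ of $\ell$ with
\begin{equation} \label{Choice}
\max\left\{d^2,\,(Ld/y)^2-G^2\right\}<\Lambda^2<(Ld/y)^2.
\end{equation}
Lemma \ref{Quasi} provides an index $j$ with $\lambda_j=\Lambda+O(\sqrt\ell)$. By \eqref{GZ}, the quotient $Z_j/G^2$
tends to a limit in $(0,1)$ as $\ell\to\infty$. For large $\ell$ we therefore have $Z_j(x_E)>\frac14$ and
$n:=\lfloor F_j(x_E)\rfloor\geq1$. Then $x_{j,n}$ exists, and Lemma \ref{Mono}(c) gives
$0\leq x_{j,n}-x_E\leq3/s$. Between these two points $w/x$ changes by $O(1/\ell)$.
\end{proof}

\section{The Multiplicity of the Bound States}

By Lemma \ref{Reduction}, the dimension of $\B$ is the number of triples $(k,j,n)$ which belong to the same black hole.
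We first study coincidences for a fixed $k$.

\begin{lemma} \label{Gap}
Consider a family with $I\neq\emptyset$. Suppose that none of the numbers $\kappa_j^0$ with $Z_j^0\geq\frac14$ is an
integer, and that no two of them differ by an integer. Then only finitely many points of $I$ belong to more than one
pair $(j,n)$.
\end{lemma}

\begin{proof}
We may restrict ourselves to indices with $Z_j^0\geq\frac14$. The number $N_j:=\ell-\frac12+|j|$ is an integer, and
$p_j=N_j-\frac12\sign(j)$. With the positive constants $c_1:=\ell^2-d_0^2$ and $c_2:=d_0(2\eta_0+s^2d_0)$, expansion of
\eqref{Z0} gives
\begin{equation*}
\delta_j:=N_j-\kappa_j^0=\frac{c_1+c_2}{2N_j}+\sign(j)\,\frac{c_1}{4N_j^2}+O\left(N_j^{-3}\right).
\end{equation*}
As $j\to+\infty$, it follows that
\begin{equation*}
\delta_j-\delta_{-j}\sim\frac{c_1}{2j^2},\qquad \delta_{-j}-\delta_{j+1}\sim\frac{c_2}{2j^2}.
\end{equation*}
So the sequence $\delta_j,\delta_{-j},\delta_{j+1},\ldots$ eventually decreases to zero with gaps of order $j^{-2}$. We
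claim that, for some $c>0$,
\begin{equation} \label{Sep}
\dist\left(\kappa_j^0-\kappa_{j'}^0,\Z\right)\geq\frac{c}{j^2}\qquad\mbox{if }j\neq j',\ |j|\leq|j'|.
\end{equation}
For large $|j|$ this has just been shown. For each of the remaining $j$, the distance is positive for every $j'$ and
tends to $\dist(\kappa_j^0,\Z)>0$ as $|j'|\to\infty$. This proves \eqref{Sep}.

Now let $x=x_0+z$ belong to two different pairs $(j,n)$ and $(j',n')$ with $|j|\leq|j'|$. Then $j\neq j'$ and
$\kappa_j(x)-\kappa_{j'}(x)\in\Z$. By \eqref{Est} and \eqref{Sep}, $|j|z$ is bounded below by a positive constant. On the
other hand, $\kappa_j\leq G$ and \eqref{Est} give $|j|=O(z^{-1/2})$. Hence $z$ is bounded below, and Theorem
\ref{Asymptotics} leaves only finitely many possibilities.
\end{proof}

For $Q=0$ the hypothesis of Lemma \ref{Gap} holds for an arithmetic reason.

\begin{lemma} \label{Dyadic}
Let $Q=0$. Then, for all $j\neq j'$ and all $q\in\Z$,
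\begin{equation} \label{NonRes}
Z_j^0\neq q^2,\qquad \left(Z_j^0-Z_{j'}^0+q^2\right)^2\neq4q^2Z_j^0.
\end{equation}
\end{lemma}

\begin{proof}
Here $s=1$ and $\eta_0=d_0=\frac\ell2$, so \eqref{Z0} becomes
\begin{equation*}
8Z_j^0=2(2p_j)^2-3(2\ell)^2+2+2\sign(j)\sqrt{D_j},\qquad D_j:=4(2p_j)^2-3(2\ell)^2.
\end{equation*}
The integers $2p_j$ and $2\ell$ are odd. Thus $D_j\equiv1\pmod 8$, and $D_j$ is the square of a $2$-adic integer.
Consequently the field $K:=\Q(\sqrt{D_j},\sqrt{D_{j'}})$ embeds into the field $\Q_2$ of $2$-adic numbers. The image of
$8Z_j^0$ is a unit, so the image of $Z_j^0$ has the odd valuation $-3$. Hence $Z_j^0$ is not a square in $K$. This gives
the first inequality in \eqref{NonRes}, and the second one for $q\neq0$. For $q=0$ the second one states that
$Z_j^0\neq Z_{j'}^0$, which follows from Lemma \ref{Angular}(c).
\end{proof}

\begin{theorem} \label{Mult}
Fix the particle.
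\begin{itemize}
\item[\upshape(a)] The following holds for the Kerr shapes $Q=0$ and for all but countably many other shapes. In each
bounded interval, all but finitely many of the masses $M$ with $\B\neq\{0\}$ satisfy $\dim\B=1$ if $eQ\neq0$, and
$\dim\B=2$ if $eQ=0$. In the latter case $\B$ is spanned by two bound states with opposite $k$ and opposite $\omega$.
\item[\upshape(b)] For each $\ell\geq\frac52$ there are infinitely many extreme Kerr-Newman black holes which have two
linearly independent bound states with the same energy and the same azimuthal quantum number $k$, $|k|=\ell$.
\end{itemize}
\end{theorem}

\begin{proof}
We use family I and write the shape as $(\pm\cos\vartheta,\sin\vartheta)$ with $|\vartheta|<\frac\pi2$. For fixed $k$ and
a fixed sign of $a$, the condition $\veps<1$ defines an open interval of angles which contains $0$. On this interval all
$Z_j^0$ are analytic in $\vartheta$. By Lemma \ref{Dyadic}, each inequality in \eqref{NonRes} can fail only for
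countably many $\vartheta\neq0$. We exclude these angles for all $k,j,j',q$. A relation $\kappa_j^0-\kappa_{j'}^0=q$
would imply $Z_j^0-Z_{j'}^0+q^2=2q\kappa_j^0$. So for the remaining shapes Lemma \ref{Gap} applies to every $k$.

By \eqref{Ends}, only finitely many $k$ contribute to a bounded interval of masses. By Theorem \ref{Asymptotics}, two
different values $k,k'$ share only finitely many masses unless they have the same point $x_0$. This requires opposite
signs and
\begin{equation*}
\frac{|k|}{1+s^2-\veps}=\frac{|k'|}{1+s^2+\veps},
\end{equation*}
where $\veps$ belongs to $k$. If $eQ\neq0$, this equation prescribes the value of the strictly increasing function
$\sin\vartheta/(1+\cos^2\vartheta)$, and we exclude countably many further angles. If $eQ=0$, it means $k'=-k$, and then
$k$ and $k'$ give the same numbers $x_{j,n}$. This proves (a).

For (b), fix the signs of $a$ and $Q$, and choose the sign of $k$ so that $\veps\leq0$ for all $s\in(0,1]$. As $s\to0$
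we have $\eta_0\to0$, so $\kappa_1^0\to\ell+\frac12$ and $\kappa_2^0\to\ell+\frac32$. At $s=1$ we have
$Z_1^0=\frac14+\frac\ell2(1-\ell)<\frac14$. Let $s_2$ be the smallest $s$ with $Z_1^0=\frac14$. By \eqref{Z0},
$Z_2^0-Z_1^0>p_2^2-p_1^2=2\ell+1\geq6$, and therefore $\kappa_2^0-\kappa_1^0>2$ at $s_2$. Choose $s_1\in(0,s_2)$ at which
$\kappa_2^0-\kappa_1^0<2$. On $[s_1,s_2]$ we have $\nu_1=\nu_2=\infty$, and the value of $\kappa_2-\kappa_1$ at
$x_{2,n}(s)$ is continuous in $s$. For large $n$ it is less than $2$ at $s_1$ and greater than $2$ at $s_2$. At a point
where it equals $2$ we get $x_{2,n}=x_{1,n+2}$. Since $\B$ is always finite-dimensional, infinitely many different black
holes arise as $n\to\infty$.
\end{proof}

\section{The Kerr Case}

For $Q=0$ we have $s=1$, $\veps=0$, $L=x$, $w=\eta=d=\frac\ell2$ and $\mu=\ell$. The results above then take the
following form, which sharpens \cite[Theorem 2]{Schmid}.

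\begin{theorem} \label{Kerr}
Let $Q=0$, and fix $m$, $k$ and the sign of $a$.
\begin{itemize}
\item[\upshape(a)] Each allowed pair $(j,n)$ belongs to at most one mass $M$. For given $j$, infinitely many $n$ occur if
and only if
\begin{equation} \label{KerrCrit}
2p_j^2\geq3k^2+1-\sign(j)\sqrt{3k^2+1}.
\end{equation}
In this case all allowed $n$ occur, and uniformly in $j$ and $n$
\begin{equation*}
Mm=\frac{|k|}{2}+\frac{|k|^3}{16N^2}+O\left(N^{-4}\right),\qquad N=n+\sqrt{Z_j^0}.
\end{equation*}
\item[\upshape(b)] For $|k|=\frac12$ all allowed pairs occur. For $|k|=\frac32$ and $|k|=\frac52$ exactly the allowed
pairs with $j\neq1$ occur. For every $|k|\geq\frac32$ some $j$ does not occur at all. For all large $|k|$ some $j$ occurs
with a finite, positive number of values of $n$.
\item[\upshape(c)] As $k$ varies, the values $Mm/|k|$ form a dense subset of $(\frac12,\frac{1}{\sqrt2})$. Hence both
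constants in the necessary condition $\frac{|k|}{2}<Mm<\frac{|k|}{\sqrt2}$ of \cite[Lemma 5]{Schmid} are optimal.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{Z0}, the inequality $Z_j^0\geq\frac14$ reads
\begin{equation*}
\sqrt{p_j^2-\tfrac34k^2}\geq\tfrac12\sqrt{3k^2+1}-\tfrac12\sign(j),
\end{equation*}
and squaring gives \eqref{KerrCrit}. So (a) follows from Theorems \ref{Main} and \ref{Asymptotics}. Since
$|\omega|/m=|k|/(2Mm)$ and $E_*=1/\sqrt2$, part (c) follows from Theorem \ref{Energy}.

We turn to (b). Condition \eqref{KerrCrit} holds for all $j$ if $\ell=\frac12$, and for all $j\neq1$ if
$\ell\in\{\frac32,\frac52\}$. Let $\ell\geq\frac32$. The function
$u:=\sin^\ell\theta\,(\cos\frac\theta2,\sin\frac\theta2)^{T}$ satisfies $A(\eta,\eta)u=(d+\frac12)u$ and
$u^{T}\sigma_3u=\cos\theta\,|u|^2$. On $I$ we have $0<L-\eta<2d+1$, and thus
\begin{align*}
\|A(L,\eta)u\|^2&=\left(d+\tfrac12\right)^2\|u\|^2-(L-\eta)(2d+1-L+\eta)\,\|u\cos\theta\|^2\\
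&\leq\left(d+\tfrac12\right)^2\|u\|^2.
\end{align*}
So at each point of $I$ there is an index $j$ with $|\lambda_j|\leq d+\frac12$, that is,
\begin{equation*}
Z_j\leq\tfrac14-\tfrac12\ell(\ell-1)+y^2.
\end{equation*}
At the point where $G=\frac12$ we have $y^2+\frac y2=\frac{\ell^2}{4}$. This implies $y^2\leq\frac12\ell(\ell-1)$: for
$\ell\geq\frac52$ because $y^2<\frac{\ell^2}{4}$, and for $\ell=\frac32$ because $y=\frac14(\sqrt{10}-1)$. By Theorem
\ref{Main}(b), the corresponding index $j$ does not occur. For $\ell\in\{\frac32,\frac52\}$ it can only be $j=1$.

Finally, we return to the proof of Theorem \ref{Energy}. In the present case $(Ld/y)^2-G^2=\ell^2-x^2>d^2$. So we can
choose $\Lambda$ in \eqref{Choice} such that $Z_j(x_E)\leq\frac12y^2$ for large $\ell$. This index $j$ occurs. However,
Lemma \ref{Angular}(a) gives $Z_j^0\leq Z_j(x_E)-y^2+(L-\eta)$, which is negative for large $\ell$. Hence $\nu_j$ is
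finite.
\end{proof}

\begin{remark}
For the finitely many $j$ with $Z_j^0<\frac14$, Theorem \ref{Main}(b) reduces the occurrence of $(j,n)$ to the value of
$\lambda_j$ at one algebraically determined point, but we have no closed formula for $\nu_j$. We also do not know whether
the discrete set of exceptional masses in Theorem \ref{Mult}(a) is empty in the Kerr case.
\end{remark}

\end{document}
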